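\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Solvable Groups of Automata and the Hierarchy of Polynomial Activity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite alphabet, and let $\Pol_d(X)$ be the group of finite-state automorphisms of the rooted tree $X^*$ that have $O(n^d)$ nontrivial sections at level $n$. These groups were introduced by Sidki, and they form an increasing chain. The degree $d$ is attached to an action, and one abstract group can act with many different degrees.

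We prove that the hierarchy is strict for abstract groups as well. For every $d\geq 0$ there is a finitely generated torsion-free solvable subgroup of $\Pol_d(\{0,1\})$ that does not embed in $\Pol_{d-1}(Y)$ for any finite alphabet $Y$. The proof rests on a structure theorem: a finitely generated solvable subgroup of $\Pol_d(X)$ has a normal subgroup, with virtually abelian quotient, whose finitely generated subgroups all embed in $\Pol_{d-1}(X)$. We also show that polycyclic groups of polynomial activity are virtually abelian. In particular, the integer Heisenberg group cannot be generated by automata of polynomial activity.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite alphabet with at least two letters. The finite words over $X$ form a rooted tree $X^*$. An automorphism $g$ of this tree acts below each vertex $v$ by another automorphism $g|_v$, called its \emph{section} at $v$. We say that $g$ is \emph{finite-state} if it has finitely many distinct sections, that is, if it is computed by a finite automaton. Sidki \cite{Sidki00} classified these automorphisms by their \emph{activity}
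\[
\theta_n(g):=|\{v\in X^n \mid g|_v\neq \id\}|,
\]
which grows either polynomially or exponentially. For $d\geq0$, the finite-state automorphisms with $\theta_n(g)=O(n^d)$ form a group $\Pol_d(X)$. Those with $\theta_n(g)=0$ for large $n$ form a locally finite group $\Pol_{-1}(X)$. This gives a chain
\begin{equation}\label{eq:chain}
\Pol_{-1}(X)<\Pol_0(X)<\Pol_1(X)<\cdots,
\end{equation}
whose union we denote by $\Pol(X)$. Elements of $\Pol_0(X)$ are called \emph{bounded}. The Grigorchuk group and the Basilica group are generated by bounded automata.

Much of the general theory of automaton groups is organized along this chain. The group $\Pol(X)$ has no nonabelian free subgroup \cite{Sidki04,Nek10}, and the orbits of its finitely generated subgroups grow subexponentially \cite{Bond12}. Amenability was proved in degree $0$ by Bartholdi, Kaimanovich and Nekrashevych \cite{BKN}, and in degree $1$ by Amir, Angel and Vir\'ag \cite{AAV}, who remark that the structure of these groups seems to depend strongly on the degree.

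However, the degree is a property of an action. An infinite cyclic group, for instance, has a faithful action of every degree $d\geq0$. The basic question is therefore whether each step of \eqref{eq:chain} produces new groups: is there, for every $d$, a finitely generated subgroup of $\Pol_d(X)$ that is not isomorphic to a subgroup of $\Pol_{d-1}(Y)$ for any alphabet $Y$?

Several obstructions to embeddings are known. Symmetric finitely supported random walks on bounded automata groups are Liouville \cite{AAMV}, while the mother groups of high degree are not \cite{AV}. This separates high degrees from degree $0$. Le Boudec and Matte Bon \cite{LBMB1} bounded from below the growth of every faithful action of a finitely generated branch group, and they proved a rigidity theorem for its embeddings into bounded automata groups. In \cite{LBMB2} they showed that every faithful action of a finitely generated solvable group of finite rank has exponential growth, unless the group is virtually nilpotent. Elementary amenable groups of bounded automata are studied in \cite{JSW}. We know of no earlier result that separates all consecutive degrees.

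Our main theorem answers the question for every $d$.

\begin{theorem}\label{intro:strict}
For every $d\geq 0$ there is a torsion-free solvable group $B_d\leq \Pol_d(\{0,1\})$, generated by $d+1$ elements, such that no subgroup of finite index in $B_d$ embeds in $\Pol_{d-1}(Y)$ for any finite alphabet $Y$.
\end{theorem}

\begin{corollary}\label{intro:cor}
Let $X$ and $Y$ be finite alphabets with at least two letters. If $\Pol_d(X)$ embeds in $\Pol_e(Y)$, then $d\leq e$.
\end{corollary}

The groups $B_d$ are obtained by iterating a form of the tree-wreath construction of Brunner and Sidki \cite{BS02}. Their orbits grow polynomially (Remark~\ref{rk:growth}), as do the orbits of bounded automata groups. The obstruction we use is algebraic, and it comes from the following description of solvable subgroups.

\begin{theorem}\label{intro:structure}
Let $d\geq0$, and let $G\leq \Pol_d(X)$ be finitely generated and solvable. Then $G$ has a normal subgroup $L$ such that $G/L$ is virtually abelian and every finitely generated subgroup of $L$ embeds in $\Pol_{d-1}(X)$.
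\end{theorem}

The proof has two parts. The degree of an automorphism cannot increase when we pass to sections, and it stays equal to $d$ along only finitely many rays. We first show that if these rays have finite orbits, then they can be cut off without changing the group (Theorem~\ref{thm:descent}). This adapts the induction on the degree in \cite{Sidki04,Nek10}. Ejder and Ko\c{c}ak \cite{EK} use a related induction on sections, with a length relative to the affine group of $\ZZ_2$ in place of the degree.

In the second part we study the rays with infinite orbits. The derived series of $G$ turns an orbit closure into a tower whose fibres are compact abelian groups, on which stabilizers act by affine maps. An automorphism of polynomial activity has only countably many infinite orbit closures. We use this to show that a single floor of the tower detects all infinite orbits, and that $G$ acts on this floor through a virtually abelian group (Theorem~\ref{thm:minimal}). The same argument gives a restriction that holds in all degrees at once.

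\begin{theorem}\label{intro:polycyclic}
Let $G\leq \Pol(X)$ be solvable. Every element of infinite order in $G$ has infinite order in some virtually abelian quotient of $G$. In particular, every polycyclic subgroup of $\Pol(X)$ is virtually abelian.
\end{theorem}

For polycyclic groups of exponential growth, the last statement can also be obtained from \cite{Bond12} and \cite{LBMB2}. That argument does not apply to nilpotent groups. For example, the integer Heisenberg group is generated by finite automata \cite{BS98}, and Theorem~\ref{intro:polycyclic} shows that exponential activity is unavoidable for it.

Theorem~\ref{intro:strict} follows from Theorem~\ref{intro:structure} by induction on $d$. We show that the iterated wreath product of $n$ copies of $\ZZ$ is a quotient of a solvable subgroup of $\Pol_d(X)$ exactly when $n\leq d+1$ (Theorem~\ref{thm:wreath}), and that $B_d$ attains this bound.

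\section{Notation and background}

\subsection{Automorphisms of a regular rooted tree}\ \\
Alphabets are finite and have at least two letters. We write $X^n$ for the set of words of length $n$, and $X^\omega$ for the compact space of infinite words, which we call \emph{rays}. The prefix of length $n$ of a ray $\xi$ is denoted by $\xi_n$. A ray of the form $uwww\cdots$ is \emph{eventually periodic}. There are countably many such rays.

Let $\Omega$ be the automorphism group of $X^*$. It acts on $X^*$ and on $X^\omega$ from the left. Sections are defined by $g(vw)=g(v)\,g|_v(w)$, and they satisfy
\begin{equation}\label{eq:section}
(gh)|_v=g|_{h(v)}\,h|_v,\qquad g|_{vw}=(g|_v)|_w.
\end{equation}
Let $\St(n)$ be the pointwise stabilizer of $X^n$. These subgroups form a neighborhood basis of the identity in the profinite group $\Omega$. Only primes $p\leq |X|$ divide the order of $\Omega/\St(n)$, so the same is true for every finite continuous quotient of a closed subgroup of $\Omega$.

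We use the convention $[g,h]=ghg^{-1}h^{-1}$, and we write $G^{(j)}$ for the $j$th derived subgroup of $G$.

\subsection{Minimal sets}\ \\
Let a compact group act continuously on a compact Hausdorff space, and let $H$ be a subgroup. The closure of an orbit $H\xi$ is the orbit $\overline H\xi$ of the closure of $H$. Hence these orbit closures partition the space. We call them the \emph{minimal sets} of $H$. The minimal sets of an element $g$ are those of $\langle g\rangle$.

By Baire's theorem, a nonempty countable compact Hausdorff space has an isolated point. Such a space is therefore finite if a group acts on it transitively by homeomorphisms.

\subsection{Polynomial activity}\ \\
For $g\in\Pol(X)$, let $\deg g$ be the least $d\geq-1$ with $g\in\Pol_d(X)$. We have $\theta_{m+n}(g)=\sum_{v\in X^m}\theta_n(g|_v)$. Therefore, for every $m$ and every $g\in\Omega$,
\begin{equation}\label{eq:degree}
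g\in\Pol_d(X)\quad\text{if and only if}\quad g|_v\in\Pol_d(X)\text{ for all }v\in X^m.
\end{equation}

The \emph{diagram} of a finite-state automorphism $g$ is the finite directed graph whose vertices are the nontrivial sections of $g$, with an edge labelled $x\in X$ from $s$ to $s|_x$ whenever $s|_x\neq\id$. By a \emph{cycle} we mean a simple directed cycle in this graph.

\begin{theorem}[{Sidki \cite{Sidki00}; see also \cite[Section~2]{AAV}}]\label{thm:sidki}
Let $g\in\Pol(X)$. Distinct cycles in the diagram of $g$ have no common vertex. For each vertex $s$, the largest number of cycles met by a directed path starting at $s$ is $\deg s+1$.
\end{theorem}

Let $H$ be a group with a finite generating set, acting on a set. The orbit of a point $\xi$ has \emph{subexponential growth} if the number of points $h\xi$, with $h$ of word length at most $r$, is $e^{o(r)}$. This does not depend on the generating set.

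\begin{theorem}[Bondarenko \cite{Bond12}]\label{thm:bondarenko}
Every orbit in $X^\omega$ of a finitely generated subgroup of $\Pol(X)$ has subexponential growth.
\end{theorem}

\begin{remark}\label{rk:alphabet}
The group $\Pol_d(\{0,1\})$ embeds in $\Pol_d(X)$ for every alphabet $X$. Indeed, we may assume $\{0,1\}\subseteq X$. We let $g$ act on the longest binary prefix of a word and leave the rest unchanged. This preserves both the activity and the property of being finite-state.
\end{remark}

\subsection{Iterated wreath products}\ \\
For a group $H$, let $H\wr\ZZ=\bigl(\bigoplus_{i\in\ZZ}H\bigr)\rtimes\langle t\rangle$, where $t$ shifts the coordinates. The direct sum is called the \emph{base group}, and we identify $H$ with its coordinate $0$. Define
\[
W_0:=\{1\},\qquad W_n:=W_{n-1}\wr\ZZ,
\]
and let $t_n$ be the shift in $W_n$. Thus $W_1=\ZZ$, and $W_n$ is generated by $t_1,\dots,t_n$.

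\begin{lemma}\label{lem:powers}
For every $m\geq1$, the subgroup $\langle t_1^m,\dots,t_n^m\rangle$ is isomorphic to $W_n$.
\end{lemma}
\begin{proof}
If $K\leq H$, then the conjugates of $K$ by distinct powers of $t^m$ lie in distinct coordinates of $H\wr\ZZ$. Hence $\langle K,t^m\rangle\cong K\wr\ZZ$. The statement follows by induction on $n$.
\end{proof}

\section{Lowering the degree}

In this section we locate the rays along which an automorphism keeps its degree. We then show that these rays can be removed when their orbits are finite. Solvability plays no role here.

\begin{definition}
For $d\geq0$ and $g\in\Pol_d(X)$, let
\[
S_d(g):=\{\xi\in X^\omega \mid \deg(g|_{\xi_n})=d\text{ for all }n\geq0\}.
\]
\end{definition}

\begin{lemma}\label{lem:rays}
Let $d\geq0$ and $g,h\in\Pol_d(X)$.
\begin{enumerate}
\item If $\xi$ is not eventually periodic, then $g|_{\xi_n}=\id$ for some $n$.
\item The set $S_d(g)$ is finite, and its elements are eventually periodic.
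\item If $v$ is not a prefix of any ray in $S_d(g)$, then $g|_v\in\Pol_{d-1}(X)$.
\item We have $S_d(gh)\subseteq S_d(h)\cup h^{-1}S_d(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a path in the diagram of $g$ is at a vertex of a cycle $C$ and follows an edge that does not belong to $C$. Then it never returns to $C$, since otherwise this edge would lie on a second cycle meeting $C$. By Theorem~\ref{thm:sidki}, the degree drops along this edge.

An infinite path visits some vertex infinitely often, so from some point on it runs around a single cycle. Its label is then eventually periodic, which proves (1). An infinite path of constant degree stays on the first cycle that it meets. It meets this cycle after a number of steps bounded by the size of the diagram, so there are finitely many such paths. This proves (2).

If $\deg(g|_v)=d$, then by \eqref{eq:degree} the sections at all prefixes of $v$ have degree $d$, and $\deg(g|_{vx})=d$ for some letter $x$. Repeating this extends $v$ to a ray in $S_d(g)$, which proves (3).

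Finally, assume that $\xi\notin S_d(h)$ and $h\xi\notin S_d(g)$. For large $n$, both $h|_{\xi_n}$ and $g|_{h(\xi_n)}$ lie in $\Pol_{d-1}(X)$. By \eqref{eq:section}, so does $(gh)|_{\xi_n}$. This proves (4).
\end{proof}

The next consequence is used twice in Section~\ref{sec:solvable}.

\begin{proposition}\label{prop:countable}
Let $g\in\Pol(X)$. Every infinite minimal set of $g$ in $X^\omega$ contains an eventually periodic ray.
\end{proposition}
\begin{proof}
Let $M$ be a minimal set with no eventually periodic ray. By Lemma~\ref{lem:rays}(1) and compactness, there is an $n$ such that $g|_{\xi_n}=\id$ for all $\xi\in M$. Then $g$ changes only the first $n$ letters of a ray in $M$, so its orbits in $M$ are finite. Since $M$ is the closure of one orbit, it is finite.
\end{proof}

\begin{definition}\label{defn:truncation}
Let $H\leq\Omega$, and let $T\subseteq X^m$ be $H$-invariant. The \emph{truncation} of $h\in H$ along $T$ is the automorphism $h^T$ that agrees with $h$ on $X^m$ and whose sections at $v\in X^m$ are
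\[
h^T|_v=\begin{cases} h|_v & \text{if } v\notin T,\\ \id & \text{if } v\in T.\end{cases}
\]
\end{definition}

Since $T$ is invariant, \eqref{eq:section} shows that $h\mapsto h^T$ is a homomorphism.

\begin{theorem}\label{thm:descent}
Let $d\geq0$, and let $H\leq\Pol_d(X)$ be finitely generated. Assume that, for each $h\in H$, every ray in $S_d(h)$ has a finite $H$-orbit. Then some truncation is an embedding of $H$ into $\Pol_{d-1}(X)$.
\end{theorem}
\begin{proof}
Let $\Sigma$ be a finite symmetric generating set of $H$. Let $O$ be the union of the $H$-orbits of the rays in $\bigcup_{a\in\Sigma}S_d(a)$. This set is finite by Lemma~\ref{lem:rays}(2) and the hypothesis.

Let $h\in H$, and let $\xi$ be eventually periodic. For each $n$, consider the pair formed by $h|_{\xi_n}$ and the ray obtained from $\xi$ by deleting $\xi_n$. These pairs take finitely many values, and each one determines the next. Hence both the sequence $(h|_{\xi_n})_{n\geq0}$ and the ray $h\xi$ are eventually periodic. In particular, every ray in $O$ is eventually periodic. Taking a large common multiple of finitely many periods, we find $n\geq1$ such that the prefixes $\xi_n$, for $\xi\in O$, are distinct, and
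\begin{equation}\label{eq:period}
h|_{\xi_{2n}}=h|_{\xi_n}\qquad\text{for all }\xi\in O
\end{equation}
whenever $h\in\Sigma$. Since $O$ is invariant, \eqref{eq:section} extends \eqref{eq:period} to every $h\in H$.

Let $T=\{\xi_{2n}\mid \xi\in O\}$. By Lemma~\ref{lem:rays}(3) and \eqref{eq:degree}, we have $a^T\in\Pol_{d-1}(X)$ for all $a\in\Sigma$. Thus truncation along $T$ maps $H$ into $\Pol_{d-1}(X)$.

Assume that $h^T=\id$. Then $h\in\St(2n)$, and $h|_v=\id$ for all $v\in X^{2n}\setminus T$. Fix $\xi\in O$ and put $s=h|_{\xi_n}$, so that $s\in\St(n)$. The only word of $T$ with prefix $\xi_n$ is $\xi_{2n}$. By \eqref{eq:period}, every section of $s$ at level $n$ is therefore either $\id$ or $s$. It follows that $s\in\St(k)$ implies $s\in\St(k+n)$, and hence $s=\id$. Using \eqref{eq:period} once more, we see that the sections of $h$ at the words of $T$ are trivial too. Hence $h=\id$.
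\end{proof}

The following corollary is a special case of a theorem in \cite{DFRW}. In our setting it has a short proof.

\begin{corollary}\label{cor:infiniteorbit}
An element of infinite order in $\Pol(X)$ has an infinite orbit in $X^\omega$.
\end{corollary}
\begin{proof}
Let $g\in\Pol_d(X)$ have only finite orbits. We show by induction on $d$ that $g$ has finite order. This is clear for $d=-1$. For $d\geq0$, Theorem~\ref{thm:descent} gives a truncation $g^T\in\Pol_{d-1}(X)$ with the same order as $g$, where $T\subseteq X^m$. On the rays that begin with a word of $T$, the element $g^T$ changes only the first $m$ letters. On the remaining rays it agrees with $g$. So $g^T$ has only finite orbits, and the induction hypothesis applies.
\end{proof}

\section{Affine maps with countably many infinite minimal sets}\label{sec:affine}

Throughout this section, $A$ is a profinite abelian group, written additively, whose finite continuous quotients involve only finitely many primes. An \emph{affine map} of $A$ is a map $\beta(x)=\varphi(x)+c$, where $c\in A$ and $\varphi$ is a continuous automorphism. We call $\varphi$ the \emph{linear part} of $\beta$.

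We say that $\beta$ is \emph{equicontinuous} if the open subgroups $K$ with $\varphi(K)=K$ form a neighborhood basis of $0$. In this case $\beta$ lies in a compact group acting on $A$, namely the inverse limit of the cyclic groups that it generates on the quotients $A/K$. So its minimal sets are defined. Translations are equicontinuous.

Our first result shows that one suitable affine map restricts the structure of $A$.

\begin{proposition}\label{prop:finitetorsion}
Assume that $A$ has an equicontinuous affine map $\beta$ of infinite order with only countably many infinite minimal sets. Then $A$ is topologically finitely generated, and its torsion subgroup is finite.
\end{proposition}
\begin{proof}
Write $\beta^k(x)=\varphi^k(x)+c_k$ for $k\geq1$. We claim that the fixed set of $\beta^k$ has empty interior. If it is nonempty, this set is a coset of $\ker(\varphi^k-1)$, and $c_k$ lies in the subgroup $I=(\varphi^k-1)A$. If it has an interior point, then the kernel is open, so $I$ is finite. Since $\beta^k(x)-x\in I$ for all $x$, the map $\beta^k$ preserves each coset of $I$. Then $\beta$ has finite order, contrary to our assumption.

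The space $A$ is the union of these fixed sets and of countably many infinite minimal sets, all of which are closed. By Baire's theorem, some minimal set contains a coset $x_0+K$, where $K$ is open and $\varphi(K)=K$. The map $\beta$ permutes the cosets of $K$. Let $k$ be the length of the cycle containing $x_0+K$. Then the $\beta^k$-orbit of $x_0$ is dense in $x_0+K$. In other words, the affine map
\[
\alpha(x):=\beta^k(x_0+x)-x_0
\]
of $K$ has a dense orbit.

Let $K'\leq K$ be open with $\varphi(K')=K'$, and let $p$ be a prime. Write $K/(K'+pK)\cong\FF_p^{\,e}$. The map $\alpha$ induces a transitive affine permutation of this vector space, which has order $p^e$. The affine group of $\FF_p^{\,e}$ embeds in $\GL_{e+1}(\FF_p)$. A matrix $U$ of $p$-power order in this group is unipotent, so
\[
U^{p^s}-1=(U-1)^{p^s}=0\qquad\text{whenever } p^s\geq e+1.
\]
For $e\geq3$ we could take $s=e-1$, which is impossible. Hence $e\leq2$ for every $p$, and $K/K'$ is generated by two elements.

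It follows that $K$, and therefore $A$, is topologically finitely generated. Thus $A$ is a product, over finitely many primes $p$, of finitely generated $\ZZ_p$-modules. Its torsion subgroup is finite.
\end{proof}

Next we consider groups of affine maps that contain a translation.

\begin{proposition}\label{prop:virtabelian}
Let $\Gamma$ be a group of affine maps of $A$ with the following properties.
\begin{enumerate}
\item $\Gamma$ contains a translation of infinite order with only countably many infinite minimal sets.
\item The orbits of every finitely generated subgroup of $\Gamma$ have subexponential growth.
\end{enumerate}
Then $\Gamma$ is virtually abelian.
\end{proposition}
\begin{proof}
Let $x\mapsto x+c$ be the translation in (1), and let $C$ be the closure of $\ZZ c$. The minimal sets of this translation are the cosets of $C$, and they are all infinite. So $A/C$ is countable, and hence finite.

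The group $C$ is procyclic and involves finitely many primes. It is therefore the product of a finite group $C_0$ and a group $\prod_{p\in P}\ZZ_p$, where $P$ is a finite nonempty set of primes. Put $m=|A/C|\cdot|C_0|$ and $R=mA$. Then $mC\leq R\leq|C_0|C$. Hence $R$ is open in $A$, and we may identify it with $\prod_{p\in P}\ZZ_p$. Every automorphism of $A$ preserves $R$.

Let $\Gamma_1$ be the subgroup of finite index in $\Gamma$ that preserves each coset of $R$. It contains the translation $\tau$ by $mc$. Since $mC$ is open in $R$, every coordinate of $mc$ is nonzero. The linear part of an element $\gamma\in\Gamma_1$ acts on $R$ as multiplication by some $(u_p)\in\prod_{p\in P}\ZZ_p^\times$. In particular, $\Gamma_1$ acts on each quotient $\ZZ_p$ of $R$.

We claim that each $u_p$ is a root of unity. If not, the field $\QQ(u_p)$ has an absolute value with $|u_p|>1$. This is Kronecker's theorem when $u_p$ is algebraic, and it follows from a suitable complex embedding when $u_p$ is transcendental. Replacing $\gamma$ by a power, we may assume that $u=u_p$ satisfies $|u|\geq2$. Let $c'\neq0$ be the $p$-coordinate of $mc$. For $\varepsilon_0,\dots,\varepsilon_{r-1}\in\{0,1\}$, the $p$-coordinate of
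\[
\tau^{\varepsilon_0}\gamma\,\tau^{\varepsilon_1}\gamma\cdots\tau^{\varepsilon_{r-1}}\gamma\,(0)
\]
is $b_r+c'\sum_{i<r}\varepsilon_iu^i$, where $b_r$ does not depend on the $\varepsilon_i$. These $2^r$ values are distinct, because $|u|^j>\sum_{i<j}|u|^i$ for every $j$. The words have length at most $2r$ in $\tau$ and $\gamma$, so this contradicts (2). The claim is proved.

Each $\ZZ_p$ contains finitely many roots of unity. So the elements of $\Gamma_1$ whose linear part is trivial on $R$ form a subgroup $\Gamma_2$ of finite index. For $\gamma\in\Gamma_2$, $x\in A$ and $z\in R$, we have $\gamma(x)\in x+R$ and $\gamma(x+z)=\gamma(x)+z$. Thus $\Gamma_2$ acts on each coset of $R$ by translations, and it is abelian.
\end{proof}

\begin{remark}
Hypothesis (2) cannot be omitted. The maps $x\mapsto x+1$ and $x\mapsto 5x$ of $\ZZ_2$ each have countably many minimal sets, and they generate the Baumslag--Solitar group $BS(1,5)$.
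\end{remark}

\section{Solvable groups of polynomial activity}\label{sec:solvable}

We now combine the two preceding sections. The main result of this section is the following.

\begin{theorem}\label{thm:minimal}
Let $G\leq\Pol(X)$ be solvable, and let $M\subseteq X^\omega$ be a minimal set of $G$. Then $G$ has a normal subgroup $L_M$ such that $G/L_M$ is virtually abelian and every finitely generated subgroup of $L_M$ has only finite orbits in $M$.
\end{theorem}

Before proving it, we deduce two of the theorems in the introduction. We use the fact that if $G/L$ and $G/L'$ are virtually abelian, then so is $G/(L\cap L')$.

\begin{proof}[Proof of Theorem~\ref{intro:structure}]
Let $\Sigma$ be a finite symmetric generating set of $G$, and let $S=\bigcup_{a\in\Sigma}S_d(a)$. This set is finite, so it meets finitely many minimal sets of $G$. Let $L$ be the intersection of the corresponding subgroups $L_M$, with $L=G$ if $S$ is empty. Then $G/L$ is virtually abelian.

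Let $H\leq L$ be finitely generated, and let $h\in H$. By Lemma~\ref{lem:rays}(4), every ray in $S_d(h)$ lies in the $G$-orbit of a ray in $S$. It therefore has a finite $H$-orbit. By Theorem~\ref{thm:descent}, the group $H$ embeds in $\Pol_{d-1}(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:polycyclic}]
Let $g\in G$ have infinite order. By Corollary~\ref{cor:infiniteorbit}, it has an infinite orbit, which lies in a minimal set $M$ of $G$. Every nontrivial power of $g$ also has an infinite orbit in $M$. Hence $g$ has infinite order in $G/L_M$.

Now assume that $G$ is polycyclic. Among the normal subgroups with virtually abelian quotient, choose one, $K$, of least Hirsch length. If $K$ is infinite, then it contains an element $g$ of infinite order. For $M$ as above, $K\cap L_M$ has infinite index in $K$, and hence smaller Hirsch length. This contradicts the choice of $K$, so $K$ is finite. Since $G$ is residually finite, some subgroup of finite index meets $K$ trivially and embeds in $G/K$. Hence $G$ is virtually abelian.
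\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimal}}\ \\
Let $\ell$ be the derived length of $G$, and let $N_j$ be the closure of $G^{(j)}$ in $\Omega$. Then
\[
\overline G=N_0\geq N_1\geq\cdots\geq N_\ell=\{\id\}
\]
is a series of closed normal subgroups of $\overline G$ with abelian quotients. Let $M_j$ be the space of $N_j$-orbits in $M$. It is compact and Hausdorff, and $\overline G$ acts on it continuously and transitively. We obtain equivariant surjections
\[
M=M_\ell\longrightarrow\cdots\longrightarrow M_1\longrightarrow M_0,
\]
where $M_0$ is a point.

Let $j<\ell$ and $y\in M_j$. We regard $y$ also as a closed subset of $M$. Let $F_y\subseteq M_{j+1}$ be the fibre over $y$. The group $N_j$ acts transitively on $F_y$ through the abelian group $N_j/N_{j+1}$. Hence all points of $F_y$ have the same stabilizer $K_y$ in $N_j$. Put
\[
A_y:=N_j/K_y.
\]
This is a profinite abelian group that involves only primes $p\leq|X|$, so Section~\ref{sec:affine} applies to it. Conjugation by $h\in\overline G$ gives a topological isomorphism $A_y\cong A_{hy}$.

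Choose $z\in F_y$, and identify $A_y$ with $F_y$ by $aK_y\mapsto az$. If $h\in\overline G$ fixes $y$, then
\[
h(az)=(hah^{-1})(hz)\qquad\text{for all }a\in N_j.
\]
So $h$ acts on $F_y$ as an affine map whose linear part is conjugation by $h$. This map is equicontinuous, because the images of the subgroups $N_j\cap\St(n)$ are invariant and form a neighborhood basis of $0$ in $A_y$. Elements of $N_j$ act as translations.

\begin{lemma}\label{lem:fibre}
Let $G_y$ be the stabilizer of $y$ in $G$.
\begin{enumerate}
\item Every $g\in G_y$ has only countably many infinite minimal sets in $F_y$.
\item The orbits in $F_y$ of every finitely generated subgroup of $G_y$ have subexponential growth.
\end{enumerate}
\end{lemma}
\begin{proof}
The projection from the subset $y\subseteq M$ to $F_y$ is continuous, surjective and $G_y$-equivariant. So every infinite minimal set of $g$ in $F_y$ is the image of an infinite minimal set of $g$ in $X^\omega$. By Proposition~\ref{prop:countable}, it contains the image of an eventually periodic ray. Distinct minimal sets are disjoint, which proves (1). Part (2) follows from Theorem~\ref{thm:bondarenko}, because an equivariant map cannot increase the growth of an orbit.
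\end{proof}

The next lemma identifies the floor of the tower on which infinite orbits appear.

\begin{lemma}\label{lem:floor}
Let $H\leq G$ be a finitely generated subgroup with an infinite orbit in $M$. Then there is an index $j<\ell$ with the following properties.
\begin{enumerate}
\item $H$ has an infinite orbit in $M_{j+1}$.
\item For every $y\in M_j$, some element of $G^{(j)}$ acts on $F_y$ as a translation of infinite order.
\item $M_j$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\xi\in M$ have an infinite $H$-orbit. Let $j$ be the largest index such that the image $y_0$ of $\xi$ in $M_j$ has a finite $H$-orbit. Then $0\leq j<\ell$, and (1) holds.

The stabilizer $H_0$ of $y_0$ has finite index in $H$. It is therefore finitely generated, and it has an infinite orbit in $F_{y_0}$. A finitely generated solvable torsion group is finite, so some element of $H_0$ acts on $F_{y_0}$ with infinite order. By Lemma~\ref{lem:fibre}(1) and Proposition~\ref{prop:finitetorsion}, the infinite group $A_{y_0}$ has a finite torsion subgroup.

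Let $y\in M_j$ be arbitrary. Since $A_y\cong A_{y_0}$, the group $A_y$ is also infinite with a finite torsion subgroup. The image of $G^{(j)}$ is dense in $A_y$, so it is infinite and contains an element of infinite order. This proves (2).

An element $g\in G^{(j)}$ as in (2) preserves the closed set $y\subseteq M$, and all of its orbits in $y$ are infinite. By Proposition~\ref{prop:countable}, the set $y$ contains an eventually periodic ray. This holds for each of the pairwise disjoint sets $y\in M_j$, so $M_j$ is countable. Since $M_j$ is compact and $\overline G$ acts on it transitively, it is finite. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
If no finitely generated subgroup of $G$ has an infinite orbit in $M$, take $L_M=G$. Otherwise, apply Lemma~\ref{lem:floor} to such a subgroup $H$. By parts (1) and (3), the index $j$ is the largest one for which $M_j$ is finite. In particular, it does not depend on $H$.

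Let $L_M$ be the kernel of the action of $G$ on $M_{j+1}$. By Lemma~\ref{lem:floor}(1), no finitely generated subgroup of $L_M$ has an infinite orbit in $M$.

Let $G_1$ be the kernel of the action of $G$ on the finite set $M_j$. It has finite index in $G$, and it contains $L_M$ and $G^{(j)}$. For $y\in M_j$, let $\Gamma_y$ be the group of affine maps that $G_1$ induces on $F_y$. By Lemma~\ref{lem:floor}(2) and Lemma~\ref{lem:fibre}, the group $\Gamma_y$ satisfies both hypotheses of Proposition~\ref{prop:virtabelian}, so it is virtually abelian. Finally, $G_1/L_M$ embeds in the finite product $\prod_{y\in M_j}\Gamma_y$. Hence $G/L_M$ is virtually abelian.
\end{proof}

\section{Producing solvable groups in $\Pol_d(\{0,1\})$}

In this section $X=\{0,1\}$. We use a version of the tree-wreath construction of \cite{BS02}, and we verify the properties that we need. Define $\tau\in\Omega$, and $\widehat h\in\Omega$ for each $h\in\Omega$, by the recursions
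\begin{equation}\label{eq:recursion}
\begin{aligned}
\tau(00w)&=01w, &\qquad \tau(01w)&=00\,\tau(w), &\qquad \tau(1w)&=1w,\\
\widehat h(00w)&=00\,\widehat h(w), & \widehat h(01w)&=01w, & \widehat h(1w)&=1\,h(w).
\end{aligned}
\end{equation}

\begin{definition}
For $H\leq\Omega$, let $H^*$ be the group generated by $\tau$ and the elements $\widehat h$ with $h\in H$.
\end{definition}

These automorphisms have a simple description. For $n\geq0$ and $i=\sum_{k<n}x_k2^k\in\ZZ/2^n\ZZ$ with $x_k\in\{0,1\}$, let $[i]_n$ be the word
\[
0x_0\,0x_1\cdots0x_{n-1}\,1.
\]
None of these words is a prefix of another, and the rays $[i]_nw$ are dense in $X^\omega$. By \eqref{eq:recursion},
\begin{equation}\label{eq:action}
\tau([i]_nw)=[i+1]_nw,\qquad
\widehat h([i]_nw)=\begin{cases}[i]_n\,h(w)&\text{if } i=0,\\ [i]_n\,w&\text{if } i\neq0.\end{cases}
\end{equation}
In particular, $h\mapsto\widehat h$ is a homomorphism.

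\begin{lemma}\label{lem:star}
Let $H\leq\Omega$.
\begin{enumerate}
\item If $H\leq\Pol_{d-1}(X)$ for some $d\geq0$, then $H^*\leq\Pol_d(X)$.
\item If $H$ is torsion-free and solvable, then so is $H^*$.
\item The group $H\wr\ZZ$ is a quotient of $H^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The automorphism $\tau$ is finite-state, and $\theta_n(\tau)=1$ for all $n$. The sections of $\widehat h$ are $\widehat h$, $\widehat h|_0$, the identity, and the sections of $h$. A word at which $\widehat h$ has a nontrivial section is either $0^n$, or of the form $0^{2i}1v$ with $h|_v\neq\id$. Hence
\[
\theta_n(\widehat h)\leq1+\sum_{k<n}\theta_k(h),
\]
which proves (1).

For $k\in\ZZ$, put $h_{(k)}=\tau^k\,\widehat h\,\tau^{-k}$. By \eqref{eq:action}, this element fixes every word $[i]_n$. Its section there is $h$ if $i\equiv k\pmod{2^n}$, and trivial otherwise. The elements $h_{(k)}$ generate a normal subgroup $D$ of $H^*$, and $H^*=D\langle\tau\rangle$. Taking sections at all the words $[i]_n$ embeds $D$ in a Cartesian power of $H$. No nontrivial power of $\tau$ fixes all these words, so $H^*/D\cong\ZZ$. This proves (2).

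Every $f\in D$ is a finite product of elements $h_{(k)}$. So for each integer $i$, the section of $f$ at $[i]_n$ takes a constant value $f_i\in H$ for large $n$, and $f_i=\id$ for all but finitely many $i$. The map $f\mapsto(f_i)_{i\in\ZZ}$ is a homomorphism from $D$ to $\bigoplus_{i\in\ZZ}H$ that sends $h_{(k)}$ to the element $h$ in coordinate $k$. It is surjective, and it turns conjugation by $\tau$ into the shift. It therefore extends to a surjection $H^*=D\rtimes\langle\tau\rangle\to H\wr\ZZ$, which proves (3).
\end{proof}

Define $B_{-1}:=\{\id\}$, and $B_d:=(B_{d-1})^*$ for $d\geq0$.

\begin{proposition}\label{prop:Bd}
For every $d\geq-1$, the group $B_d$ is a torsion-free solvable subgroup of $\Pol_d(\{0,1\})$. It is generated by $d+1$ elements, and it maps onto $W_{d+1}$.
\end{proposition}
\begin{proof}
This follows from Lemma~\ref{lem:star} by induction on $d$. Each step adds the single generator $\tau$, and a surjection $B_{d-1}\to W_d$ induces a surjection $B_{d-1}\wr\ZZ\to W_{d+1}$.
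\end{proof}

\begin{remark}\label{rk:growth}
The group $B_d$ reads at most $d+1$ consecutive counters at the beginning of a ray. Each is a word $[i]_n$, except that the last one may be infinite. A generator changes at most one counter, and changes it by $1$. So a ball of radius $r$ in an orbit of $B_d$ has at most $(2r+1)^{d+1}$ points.
\end{remark}

\section{The hierarchy is strict}

It remains to show that Proposition~\ref{prop:Bd} is optimal. Each application of Theorem~\ref{intro:structure} lowers the degree by one, at the cost of one factor of the wreath product.

\begin{lemma}\label{lem:onefactor}
Let $n\geq1$, and let $N$ be a normal subgroup of $W_{n+1}$ with virtually abelian quotient. Then some finitely generated subgroup of $N$ maps onto $W_n$.
\end{lemma}
\begin{proof}
Let $m$ be the index of an abelian normal subgroup of finite index in $W_{n+1}/N$. Then $[x^m,y^m]\in N$ for all $x,y\in W_{n+1}$. Write $t=t_{n+1}$, and for $1\leq i\leq n$ put
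\[
c_i:=[t_i^m,t^m]=t_i^m\cdot\bigl(t^m\,t_i^{-m}\,t^{-m}\bigr)\in N.
\]
The element $c_i$ lies in the base group of $W_n\wr\ZZ$, and its coordinate $0$ is $t_i^m$. Projection to this coordinate maps $\langle c_1,\dots,c_n\rangle$ onto $\langle t_1^m,\dots,t_n^m\rangle$, which is isomorphic to $W_n$ by Lemma~\ref{lem:powers}.
\end{proof}

\begin{theorem}\label{thm:wreath}
Let $X$ be an alphabet, and let $d\geq-1$ and $n\geq0$. The group $W_n$ is a quotient of a solvable subgroup of $\Pol_d(X)$ if and only if $n\leq d+1$.
\end{theorem}
\begin{proof}
If $n\leq d+1$, then $B_{n-1}$ maps onto $W_n$ by Proposition~\ref{prop:Bd}, and it embeds in $\Pol_d(X)$ by Remark~\ref{rk:alphabet}.

If $n\geq d+2$, then $W_n$ contains $W_{d+2}$. So it is enough to show that no solvable subgroup of $\Pol_d(X)$ maps onto $W_{d+2}$. We argue by induction on $d$. For $d=-1$ this holds because $\Pol_{-1}(X)$ is locally finite and $W_1=\ZZ$.

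Let $d\geq0$, and suppose that $\pi\colon G\to W_{d+2}$ is surjective, where $G\leq\Pol_d(X)$ is solvable. Replacing $G$ by the subgroup generated by preimages of the generators, we may assume that it is finitely generated. Let $L$ be the normal subgroup given by Theorem~\ref{intro:structure}. Then $W_{d+2}/\pi(L)$ is virtually abelian. By Lemma~\ref{lem:onefactor}, a finitely generated subgroup of $\pi(L)$ maps onto $W_{d+1}$. Lifting its generators, we find a finitely generated subgroup $H\leq L$ that maps onto $W_{d+1}$. But $H$ is solvable and embeds in $\Pol_{d-1}(X)$, which contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:strict} and Corollary~\ref{intro:cor}]
Let $B_d$ be as in Proposition~\ref{prop:Bd}, and let $B\leq B_d$ have finite index. The image of $B$ in $W_{d+1}$ has finite index, so it contains $t_1^m,\dots,t_{d+1}^m$ for some $m\geq1$. By Lemma~\ref{lem:powers}, a subgroup of the solvable group $B$ maps onto $W_{d+1}$. By Theorem~\ref{thm:wreath}, the group $B$ does not embed in $\Pol_{d-1}(Y)$ for any $Y$. This proves the theorem. The corollary follows because $B_d$ embeds in $\Pol_d(X)$ by Remark~\ref{rk:alphabet}.
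\end{proof}

We end with the corresponding statement for self-similar groups. An \emph{automaton group of degree $d$} is a group generated by a finite set that is closed under taking sections and whose elements have maximal degree $d$. Amir, Angel and Vir\'ag \cite[Section~5]{AAV} define the \emph{mother groups} $\mathfrak M_{m,d}$, which are automaton groups of degree $d$ over $m$ letters. They prove that every automaton group of degree $d$ embeds in $\mathfrak M_{m,d}$ for some $m$. The sections of the generators of $B_d$ generate an automaton group of degree $d$ that contains $B_d$. Theorem~\ref{intro:strict} therefore gives the following.

\begin{corollary}
For every $d\geq0$ there is an automaton group of degree $d$ over the binary alphabet that does not embed in any automaton group of smaller degree. The mother group $\mathfrak M_{m,d}$ has the same non-embedding property for some $m$.
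\end{corollary}

\end{document}
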